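\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\Aut{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short computation of the Poincar\'e series of plane valuations over a subfield of $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade expressed the semigroup and the classical Poincar\'e
series of a curve or divisorial valuation on $\K[[x,y]]$, $\K\subset\C$, through a
Galois invariant resolution. We give a short proof of their formulae which treats all
cases at once. It rests on the multiplicativity of degrees in the tower of fields
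generated by the leading terms of equations of curvettes.
\end{abstract}

\section{Introduction}\label{sect:intro}
Let $\K$ be a subfield of $\C$ and let $R=\K[[x,y]]$. The order of vanishing on a
complex plane branch, or along an exceptional component of a modification of
$(\C^2,0)$, is a valuation $\nu:R\to\Z_{\ge0}\cup\{\infty\}$. It is called a curve or a
divisorial valuation respectively. Put $J(v)=\{f\in R:\nu(f)\ge v\}$ and let $S_\nu$ be
the semigroup of finite values of $\nu$ on $R$. The \emph{classical} and the
\emph{semigroup Poincar\'e series} of $\nu$ are
$$
P^{\K}_\nu(t)=\sum_{v\ge0}\dim_{\K}\bigl(J(v)/J(v+1)\bigr)\,t^v,
\qquad
P^S_\nu(t)=\sum_{v\in S_\nu}t^v .
$$

For $\K=\C$, formulae for these series can be found in \cite{FAA} and \cite{Galindo}.
The case $\K=\R$ was treated in \cite{BLMS} and \cite{RealDiv}. For an arbitrary $\K$,
the series were computed by Campillo, Delgado and Gusein-Zade
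\cite[Theorems 1--3]{CDG}. Their proof first establishes arithmetic relations between
the values of curvettes. It then finds the dimension of $J(v)/J(v+1)$ by a case
analysis, passing the splitting points of the resolution one at a time.

Here we prove the same three theorems in a shorter way. We take equations
$F_0,F_1,\ldots\in R$ of Galois orbits of certain curvettes and observe that one and the
same number $q_n$ plays two roles. It is the degree of the leading term of $F_n$ over
the field generated by the leading terms of $x,F_0,\ldots,F_{n-1}$, and it is the ratio
of the orders of $F_{n+1}(0,y)$ and $F_n(0,y)$. By the first property, the monomials
$x^a\prod F_n^{j_n}$ with $j_n<q_n$ are linearly independent in
$\bigoplus_v J(v)/J(v+1)$. By the second, they span it. The formulae follow by counting
these monomials.

Bases of this shape are not new. They go back to MacLane's key polynomials
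\cite{MacLane} and to the expansions of Abhyankar and Moh \cite{AM}, and Spivakovsky
\cite{Spiv} related them to curvettes. The closest work is that of Cutkosky and Vinh
\cite{CV}, who obtained such a basis in the more general setting of two-dimensional
regular local rings with any residue field. Our grouping of blow-ups into stages is also
found there. They construct each generator from the previous ones by lifting a minimal
polynomial, which takes a simultaneous induction on four statements
\cite[Theorem 4.2]{CV}. Further arguments show that the monomials span
\cite[Theorem 4.10]{CV} and describe their behaviour under blow-ups
\cite[Theorem 7.1]{CV}. We avoid this construction: the $F_n$ are read off from the
resolution, and no relation between them is ever written down. The degree computation
that replaces it is an instance of the familiar rule ``ramification index times residue
degree'' (for graded algebras, see the introduction of \cite{Cut}). No result of the
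papers mentioned above is used in the proofs.

Sections~\ref{sect:val}--\ref{sect:curvettes} fix the notation and describe the
resolution and its curvettes. The basis is obtained in Section~\ref{sect:basis}. The
three formulae are stated and deduced in
Sections~\ref{sect:semigroup}--\ref{sect:divis}.

\section{Valuations and leading terms}\label{sect:val}
Valuations of both kinds have the form
$\nu(f)=\operatorname{ord}_\tau f(x(\tau),y(\tau))$ for an arc
$x(\tau),y(\tau)\in\tau\,\Omega[[\tau]]$ over a field $\Omega\supset\C$. For the
valuation $\nu_C$ of an algebroid branch $C$, take $\Omega=\C$ and a primitive
parametrization of $C$. For the valuation $\nu_\delta$ of a component $E_\delta$, given
by $u=0$ in a blow-up chart $(u,w)$, take $\Omega=\C(\theta)$ with an indeterminate
$\theta$, and the image of the arc $u=\tau$, $w=\theta$.

If $\nu(f)<\infty$, we denote by $\bar f=c\,\tau^{\nu(f)}\in\Omega(\tau)$ the
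\emph{leading term} of $f(x(\tau),y(\tau))$. It is multiplicative in $f$. The arc lifts
to any modification of the plane, so $\nu(h)$ and $\bar h$ also make sense for local
coordinates $h$ at the centre of $\nu$. After a linear change of variables over $\K$ we
may assume that
$$\nu(x)=\nu(y)=:m .$$

\begin{remark}
The class of $f$ modulo $J(v+1)$ depends only on the $v$-jet of $f$. Hence both series
stay the same if $R$ is replaced by the algebra of convergent power series with
coefficients in $\K$.
\end{remark}

\section{The resolution process and its stages}\label{sect:resolution}
Let $G=\Aut(\C/\K)$. Recall that, for a subfield $k\subset\C$, the orbit of
$\zeta\in\C$ under $\Aut(\C/k)$ has $[k(\zeta):k]$ elements if $\zeta$ is algebraic over
$k$, and is infinite otherwise. In particular, the fixed field of $G$ is $\K$. The group
$G$ acts on power series, branches, infinitely near points and exceptional components.
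We call the images under this action \emph{conjugates}.

The \emph{resolution process} of $\nu$ blows up, again and again, the centre of $\nu$
together with its conjugates. It continues as long as the centre is a point with a
finite orbit. The components $E_\sigma$ born from the centres themselves represent all
the orbits of components. Let $\check\Gamma$ be their dual graph, that is, the quotient
of the whole dual graph by $G$. If the process is finite, we attach an arrow to the last
vertex and count it as an edge. Let $G_\sigma$ be the isotropy group of $E_\sigma$. We
use the following notation of \cite{CDG}.
\begin{itemize}
\item The first vertex is $\sigma_0$. The other vertices of valency one (\emph{dead
ends}) are $\sigma_1,\ldots,\sigma_g$, and those of valency three (\emph{rupture
points}) are $\tau_1,\ldots,\tau_g$.
\item A vertex $\sigma$ is a \emph{splitting point} if, just after the birth of
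$E_\sigma$, the centre of $\nu$ is a point not fixed by $G_\sigma$. These vertices are
$\rho_1,\rho_2,\ldots$, their number is $s\le\infty$, and $\ell_j$ is the size of the
$G_{\rho_j}$-orbit of that point.
\item A \emph{curvette} at $E_\sigma$ is the blow-down of a smooth germ transversal to
$E_\sigma$ at a smooth point of the exceptional divisor which the process does not blow
up. The union of the conjugates of a $G_\sigma$-invariant curvette is a
\emph{$G$-curvette} at $E_\sigma$. The value of $\nu$ on its reduced equation is
$M_\sigma$.
\end{itemize}

We need one standard fact (see, e.\,g., \cite{Wall}). After finitely many point blow-ups
over the origin, the total transform of a curve $\{f=0\}$ has intersection number zero
with each exceptional component, and the intersection matrix of the components is
non-degenerate. Therefore:
\begin{itemize}
\item[$(*)$] \emph{the multiplicities of $f$ along the exceptional components are linear
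functions of the intersection numbers of the strict transform of $\{f=0\}$ with these
components.}
\end{itemize}
In particular, $M_\sigma$ does not depend on the choice of the $G$-curvette.

\begin{remark}
If a branch has a finite orbit, the process in \cite{CDG} is stopped once this orbit is
resolved. Our further blow-ups only replace the arrow of the branch by an infinite chain
with no dead ends, rupture points or splitting points. So the data entering the formulae
are the same.
\end{remark}

\subsubsection*{Stages.}
We divide the process into stages $n=0,1,\ldots$ Stage $n$ starts with a centre $p_n$, a
finite extension $k_n\subset\C$ of $\K$, and local coordinates $u_n,w_n\in k_n(x,y)$ at
$p_n$ such that
$$
x,y\in k_n[u_n,w_n],\qquad 0<\nu(w_n)\le\nu(u_n)=:e_n<\infty .
$$
For $n\ge1$, the exceptional divisor near $p_n$ is $\{u_n=0\}$. We begin with $p_0=0$,
$k_0=\K$, $(u_0,w_0)=(x,y)$.

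Starting from $(u,w)=(u_n,w_n)$, blow up the origin and pass to the coordinates
$(u/w,w)$ if $\nu(u)>\nu(w)$, and to $(u,w/u)$ otherwise. Repeat this while both values
are positive. On the values this is Euclid's algorithm. It ends with coordinates
$(u_{n+1},z_n)$ such that $\nu(u_{n+1})=e_{n+1}=\gcd(e_n,\nu(w_n))$ and $\nu(z_n)=0$.
All the substitutions are monomial with determinant one, so
\begin{equation}\label{eq:stage}
u_n=u_{n+1}^{N_n}z_n^{a},\qquad w_n=u_{n+1}^{Q_n}z_n^{a'},\qquad N_na'-Q_na=1 ,
\end{equation}
with non-negative exponents. It follows that $N_n=e_n/e_{n+1}$ and
$z_n=w_n^{N_n}/u_n^{Q_n}$.

Let $A_n$ be the first and $B_n=\{u_{n+1}=0\}$ the last component born at this stage.
They coincide if and only if $\nu(w_n)=e_n$, that is, $N_n=1$. Put
$$
\zeta_n=\bar z_n\in\Omega^*,\qquad k_{n+1}=k_n(\zeta_n),\qquad
\lambda_n=[k_{n+1}:k_n],\qquad q_n=N_n\lambda_n .
$$
If $\lambda_n<\infty$, then $\zeta_n\in\C^*$, and the centre of $\nu$ is the point
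$p_{n+1}\in B_n$ where $z_n=\zeta_n$. We start the next stage with
$w_{n+1}=z_n-\zeta_n$ if $\nu(z_n-\zeta_n)\le e_{n+1}$, and with
$w_{n+1}=z_n-\zeta_n+u_{n+1}$ otherwise.

If $\lambda_n=\infty$, the process ends. Indeed, either $\zeta_n\notin\C$, and then the
centre is $B_n$ itself and $\nu$ is its divisorial valuation, or $\zeta_n\in\C$ is
transcendental over $\K$, and then the centre has an infinite orbit. Below, $n$ runs over
all the stages, and we put $t^\infty=0$.

\section{Isotropy subgroups and curvettes}\label{sect:curvettes}
Let $G_n=\Aut(\C/k_n)$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[\rm1)] The isotropy group of $p_n$, and of each component born at stage $n$, is
$G_n$.
\item[\rm2)] The splitting points correspond to the $B_n$ with $\lambda_n>1$ and
$\zeta_n\in\C$, and the numbers $\ell_j$ are these $\lambda_n$.
\item[\rm3)] One has $E_{\sigma_0}=A_0=B_0$, and the pairs
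$(E_{\sigma_i},E_{\tau_i})$, $i\ge1$, are the pairs $(A_n,B_n)$ with $N_n>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G_n$ is the isotropy group of $p_n$, as it is for $n=0$. It fixes $u_n$ and
$w_n$, hence all the points blown up and all the components born at stage $n$. It acts on
$B_n$ through its action on the values of $z_n$. Conversely, an element of $G$ which
preserves one of these components, or the point $p_{n+1}$, fixes its image $p_n$. So the
isotropy group of $p_{n+1}$ is that of $\zeta_n$ in $G_n$, which is $G_{n+1}$. This
proves 1) and 2).

The components born at stage $n$ form a chain joining the strict transforms of
$\{u_n=0\}$ and $\{w_n=0\}$, because each blow-up is made at the common point of two
consecutive curves. Since $\nu(w_n)\le\nu(u_n)$, the first blow-up separates the centre
from $\{w_n=0\}$. Hence the end of the chain which meets this curve is $A_n$. For
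$n\ge1$, the other end is attached to $B_{n-1}$. The next chain, or the arrow, is
attached to $B_n$. Since $N_0=1$, this proves 3).
\end{proof}

Write $f\sim h$ if $f/h$ is a unit of $\C[[u_n,w_n]]$. By (\ref{eq:stage}) and induction,
\begin{equation}\label{eq:x}
x\sim u_n^{N_0\cdots N_{n-1}} .
\end{equation}
Choose $c_n\in\Q\setminus\{0,\zeta_n\}$. The germs $\{w_n=0\}$ and
$\{w_n^{N_n}=c_nu_n^{Q_n}\}$ at $p_n$ blow down to $G_n$-invariant curvettes at $A_n$ and
at $B_n$ respectively. (The second germ is the image of $\{z_n=c_n\}$.) By (\ref{eq:x}),
neither curvette is the line $\{x=0\}$. Let $F_n$ and $\Phi_n$ be the Weierstrass
polynomials in $y$ of the two corresponding $G$-curvettes. By uniqueness they are
$G$-invariant, so they belong to $R$. Put
$$\beta_n=\nu(F_n).$$
For instance, $F_0=y$, $\Phi_0=y-c_0x$ and $\beta_0=m$.

Each of these two $G$-curvettes has exactly one branch through each of the
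$\lambda_0\cdots\lambda_{n-1}$ conjugates of $p_n$, and no other branches. In particular,
\begin{equation}\label{eq:F}
F_n\sim u_n^{b_n}w_n\qquad\text{for some integer } b_n\ge0 .
\end{equation}

\begin{lemma}\label{lem:curvettes}
\begin{enumerate}
\item[\rm1)] The order of $F_n(0,y)$ is $d_n:=q_0\cdots q_{n-1}$.
\item[\rm2)] The numbers $M_\sigma$ of $A_n$ and $B_n$ are $\beta_n$ and $N_n\beta_n$
respectively.
\item[\rm3)] One has $\beta_n>q_{n-1}\beta_{n-1}$ for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:x}) and symmetry, each of the $\lambda_0\cdots\lambda_{n-1}$ branches of
$\{F_n=0\}$ meets $\{x=0\}$ with multiplicity $N_0\cdots N_{n-1}$. This gives 1).

Statement 2) says that $\nu(\Phi_n)=N_n\beta_n$. Since $c_n\ne\zeta_n$, we have
$$\nu(w_n^{N_n}-c_nu_n^{Q_n})=N_n\nu(w_n),$$
which settles the case $n=0$. Let $n\ge1$ and $\lambda=\lambda_{n-1}$. On the surface
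obtained after stage $n-1$, exactly $\lambda$ conjugates of $p_n$ lie on $B_{n-1}$. So
the strict transforms of $\{\Phi_{n-1}=0\}$, $\{F_n=0\}$ and $\{\Phi_n=0\}$ have
intersection numbers $1$, $\lambda$ and $N_n\lambda$ with $B_{n-1}$ and with each of its
conjugates. They meet no other component. By $(*)$, there is an integer $b$ such that,
at $p_n$,
$$
\Phi_{n-1}\sim u_n^{b},\qquad F_n\sim u_n^{\lambda b}w_n,\qquad
\Phi_n\sim u_n^{N_n\lambda b}\,(w_n^{N_n}-c_nu_n^{Q_n}).
$$
Taking values, we get $\nu(\Phi_n)=N_n\beta_n$ and
$\beta_n=\lambda\,\nu(\Phi_{n-1})+\nu(w_n)$. Therefore
\begin{equation}\label{eq:rec}
\beta_n=q_{n-1}\beta_{n-1}+\nu(w_n),
\end{equation}
which gives 3).
\end{proof}

\section{A monomial basis}\label{sect:basis}

\begin{definition}
A \emph{standard monomial} is a finite product $x^a\prod_nF_n^{j_n}$ with $a\ge0$ and
$0\le j_n<q_n$.
\end{definition}

\begin{proposition}\label{prop:basis}
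The standard monomials of value $v$ form a basis of $J(v)/J(v+1)$ over $\K$.
Consequently,
\begin{equation}\label{eq:P}
P^{\K}_\nu(t)=\frac1{1-t^m}\prod_n\frac{1-t^{q_n\beta_n}}{1-t^{\beta_n}}\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Independence.} Consider the subfields $L_n=k_n(\bar u_n)$ of $\Omega(\tau)$. Since
$F_n\in R\subset k_n[[u_n,w_n]]$, the unit in (\ref{eq:F}) has its constant term in
$k_n$. Thus $\bar F_n/\bar w_n\in L_n^*$. The substitution (\ref{eq:stage}) is
invertible, so
$$
L_n(\bar F_n)=k_n(\bar u_n,\bar w_n)=k_n(\bar u_{n+1},\zeta_n)=L_{n+1}.
$$
The element $\bar u_n=\zeta_n^a\,\bar u_{n+1}^{N_n}$ is transcendental over $\Omega$.
Hence the two extensions
$$
L_n=k_n(\bar u_n)\ \subset\ k_{n+1}(\bar u_n)\ \subset\ k_{n+1}(\bar u_{n+1})=L_{n+1}
$$
have degrees $\lambda_n$ and $N_n$. So $\bar F_n$ has degree $q_n$ (possibly infinite)
over $L_n$, and its powers $\bar F_n^{\,j}\in L_{n+1}$, $0\le j<q_n$, are linearly
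independent over $L_n$. The powers of $\bar x$ lie in $L_0$ and are linearly independent
over $\K$. By the tower law, the leading terms of all the standard monomials are linearly
independent over $\K$.

It follows that the value of a $\K$-linear combination of standard monomials is the least
value of a monomial occurring in it. Let $W$ be the space of all such combinations. It
remains to show that $R=W+J(v+1)$.

\emph{Spanning.} Every integer $d$ with $0\le d<\prod_nq_n$ has a mixed radix expansion
$d=\sum j_nd_n$, $0\le j_n<q_n$. By Lemma~\ref{lem:curvettes}, it is therefore the order
of the restriction of a standard monomial to $\{x=0\}$.

If the process is infinite, let $H=F_n$ with $\beta_n>v$. Such an $n$ exists because the
$\beta_n$ increase strictly. If the process is finite, the last $q_n$ is infinite, and we
let $H=y^{v+1}$. In both cases $H\in J(v+1)$ and $R/(x,H)=\K[[y]]/(y^D)$ with a finite
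$D\le\prod_nq_n$. So $W$ maps onto this quotient, that is, $R=W+xR+HR$. Since
$xW\subset W$, iteration gives $R=W+x^{v+1}R+HR=W+J(v+1)$.
\end{proof}

\section{The semigroup Poincar\'e series}\label{sect:semigroup}

\begin{theorem}\label{theo:1}
For a curve or a divisorial valuation $\nu$, one has
$$
P^S_\nu(t)=\frac{\prod_{i=1}^g(1-t^{M_{\tau_i}})}{\prod_{i=0}^g(1-t^{M_{\sigma_i}})}\,.
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basis}, the semigroup $S_\nu$ is generated by $m=e_0$ and the
$\beta_n$. The rest is the classical argument for semigroups of plane branches
(cf.\ \cite[Lemma 2.1]{CV}).

By (\ref{eq:F}), $\gcd(e_n,\beta_n)=\gcd(e_n,\nu(w_n))=e_{n+1}$. So $\beta_n$ generates
the group $e_{n+1}\Z/e_n\Z$ of order $N_n$. By induction, each multiple of $e_n$ can be
written in exactly one way as
\begin{equation}\label{eq:repr}
am+\sum_{i<n}j_i\beta_i,\qquad a\in\Z,\quad 0\le j_i<N_i .
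\end{equation}
For the multiple $N_n\beta_n$ one has $a>0$, because Lemma~\ref{lem:curvettes} gives
$$
\sum_{i<n}(N_i-1)\beta_i\le\sum_{i<n}(\beta_{i+1}-\beta_i)<\beta_n .
$$
Thus $N_n\beta_n$ lies in the semigroup generated by $m,\beta_0,\ldots,\beta_{n-1}$. In
any sum of generators we can therefore reduce the coefficient of $\beta_n$ modulo $N_n$,
going from the largest $n$ downwards. Hence $S_\nu$ consists exactly of the numbers
(\ref{eq:repr}) with $a\ge0$, and
\begin{equation}\label{eq:S}
P^S_\nu(t)=\frac1{1-t^m}\prod_n\frac{1-t^{N_n\beta_n}}{1-t^{\beta_n}}\,.
\end{equation}
The factors with $N_n=1$ are equal to $1$. By Lemmas~\ref{lem:graph}
and~\ref{lem:curvettes}, the others are $(1-t^{M_{\tau_i}})/(1-t^{M_{\sigma_i}})$,
$1\le i\le g$, and $m=\beta_0=M_{\sigma_0}$.
\end{proof}

\section{The classical Poincar\'e series: curve valuations}\label{sect:curve}

\begin{theorem}\label{theo:2}
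Let $C$ be a branch all of whose infinitely near points have finite $G$-orbits
{\rm(}Cases I and II of {\rm\cite{CDG})}. Then
$$
P^{\K}_{\nu_C}(t)=P^S_{\nu_C}(t)\cdot
\prod_{j=1}^{s}\frac{1-t^{\ell_jM_{\rho_j}}}{1-t^{M_{\rho_j}}}\,,
$$
where $s$ may be infinite.
\end{theorem}

\begin{proof}
Dividing (\ref{eq:P}) by (\ref{eq:S}), we get, for any $\nu$,
\begin{equation}\label{eq:ratio}
P^{\K}_\nu(t)=P^S_\nu(t)\cdot\prod_n\frac{1-t^{\lambda_nN_n\beta_n}}{1-t^{N_n\beta_n}}\,.
\end{equation}
The factors with $\lambda_n=1$ are equal to $1$. For $\nu=\nu_C$, the others are the
factors in the statement, by Lemmas~\ref{lem:graph} and~\ref{lem:curvettes}.
\end{proof}

\begin{remark}
The same proof applies if the process ends at a point with an infinite orbit (Case III
of \cite{CDG}). Then $\ell_s=\infty$, and the last factor is $1/(1-t^{M_{\rho_s}})$.
\end{remark}

\begin{example}
Let $\K=\Q$ and let $C$ be given by $x=\tau^4$, $y=\tau^4+\sqrt2\,\tau^6+\tau^7$. Up to a
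linear change of variables, this is a branch from \cite[Example 2]{CDG}. For $n=0,1,2$,
the triples $(\nu(w_n),N_n,\zeta_n)$ are $(4,1,1)$, $(2,2,2)$ and $(1,2,8\sqrt2)$. So
$(q_0,q_1,q_2)=(1,2,4)$, and $q_n=1$ afterwards. By (\ref{eq:rec}),
$(\beta_0,\beta_1,\beta_2)=(4,6,13)$. Thus
$$
P^S_{\nu_C}(t)=\frac{(1-t^{12})(1-t^{26})}{(1-t^4)(1-t^6)(1-t^{13})},\qquad
P^{\Q}_{\nu_C}(t)=P^S_{\nu_C}(t)\,(1+t^{26}).
$$
\end{example}

\section{The classical Poincar\'e series: divisorial valuations}\label{sect:divis}

\begin{theorem}\label{theo:3}
Let $E_\delta$ be a component with a finite $G$-orbit and let $C$ be a
$G_\delta$-invariant curvette at it. Then
$$
P^{\K}_{\nu_\delta}(t)=P^S_{\nu_C}(t)\cdot\frac1{1-t^{M_\delta}}\cdot
\prod_{j=1}^{s}\frac{1-t^{\ell_jM_{\rho_j}}}{1-t^{M_{\rho_j}}}\,.
$$
\end{theorem}

\begin{proof}
The centres of $\nu_\delta$ are images of $E_\delta$, so they have finite orbits. Hence
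the process ends at a stage $r$ with $B_r=E_\delta$ and $\lambda_r=\infty$. In
(\ref{eq:ratio}), the factor with $n=r$ is $1/(1-t^{M_\delta})$. As before, the factors
with $n<r$ give the product over the splitting points.

It remains to see that $P^S_{\nu_\delta}=P^S_{\nu_C}$. The graph $\check\Gamma$ of
$\nu_C$ is that of $\nu_\delta$ with the arrow replaced by an infinite chain, so the two
graphs have the same dead ends and rupture points. Their numbers $M_\sigma$ agree too,
because $\nu_C(f)=\nu_\delta(f)$ whenever the strict transform of $\{f=0\}$ misses the
point where that of $C$ meets $E_\delta$. Now Theorem~\ref{theo:1} gives the equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.\,S.~Abhyankar, T.\,T.~Moh.
Newton--Puiseux expansion and generalized Tschirnhausen transformation I.
J. Reine Angew. Math. 260 (1973), 47--83.

\bibitem{FAA} A.~Campillo, F.~Delgado, S.\,M.~Gusein-Zade.
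On the monodromy of a plane curve singularity and the Poincar\'e series of its ring of
functions. Funct. Anal. Appl. 33 (1999), 56--57.

\bibitem{BLMS} A.~Campillo, F.~Delgado, S.\,M.~Gusein-Zade.
On real analogues of the Poincar\'e series.
Bull. London Math. Soc. (2023); arXiv:2306.10148.

\bibitem{RealDiv} A.~Campillo, F.~Delgado, S.\,M.~Gusein-Zade.
Real Poincar\'e series of a plane divisorial valuation. arXiv:2407.13455.

\bibitem{CDG} A.~Campillo, F.~Delgado, S.\,M.~Gusein-Zade.
Poincar\'e series of valuations on functions over a subfield of complex numbers.
arXiv preprint, June 2025.

\bibitem{Cut} S.\,D.~Cutkosky.
The role of defect and splitting in finite generation of extensions of associated graded
rings along a valuation. arXiv:1701.01074.

\bibitem{CV} S.\,D.~Cutkosky, Pham An Vinh.
Valuation semigroups of two-dimensional local rings.
Proc. London Math. Soc. (3) 108 (2014), 350--384; arXiv:1105.1448.

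\bibitem{Galindo} C.~Galindo.
On the Poincar\'e series for a plane divisorial valuation.
Bull. Belg. Math. Soc. Simon Stevin 2 (1995), 65--74.

\bibitem{MacLane} S.~MacLane.
A construction for absolute values in polynomial rings.
Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{Spiv} M.~Spivakovsky.
Valuations in function fields of surfaces.
Amer. J. Math. 112 (1990), 107--156.

\bibitem{Wall} C.\,T.\,C.~Wall.
Singular points of plane curves.
London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
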